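\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oD}{\overline{D}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{\bf\Large Optimal Shells for Transverse Magnetic ENZ Resonators:\\
Exact Relaxation and the Need for Microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
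A dielectric core surrounded by an epsilon-near-zero (ENZ) shell resonates when the shell has the right area. Kohn and Venkatraman asked which shell gives the slowest decay. They answered this for a round core, conjectured that a convex relaxation is exact in general, and left open whether an optimal shell exists. We prove the conjecture for every simply connected Lipschitz core and determine the structure of the solution. The optimal density is unique and compactly supported. It consists of an open solid region and a possibly empty family of straight fibers, along which it is given by an explicit formula. In every band of admissible frequencies, optimal shells of large area exist and have analytic outer boundary. For small area there is no optimal shell, in all but finitely many bands, unless the core is a disk. Thus the disk is the only core with an optimal shell at every admissible frequency. For every smooth nonconvex core there are infinitely many intervals of frequencies in which fibers occur, and then the optimum cannot even be approached with a bounded number of holes. Finally we show that the relaxed problem gives the sharp decay rate of the actual resonances in the small-loss limit, when the shell may depend on the loss and its walls are not too thin.
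\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A dielectric rod, coated with an ENZ material and enclosed by a perfect conductor, can have a resonance that depends on the area of the coating but hardly at all on its shape. This was discovered by Liberal, Mahmoud and Engheta \cite{LME} and proved by Kohn and Venkatraman \cite{KV}. The shape is then a free parameter, which can be used to make the resonance last as long as possible. The best shape has been known only for a round rod. This paper treats rods of arbitrary cross-section.

Here is the setting. The core $D\subset\R^2$ is a bounded, simply connected Lipschitz domain with outer normal $\nu$. The cavity $\Omega\supset\oD$ is a bounded, connected Lipschitz domain, which may have holes. The ENZ material fills $E=\Omega\setminus\oD$. A \emph{resonance} at loss $\gamma>0$ is a complex frequency $\omega$ for which $\delta\ne0$ and some nonzero $u\in H^1(\Omega)$ satisfies
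\begin{equation}\label{res}
\int_D\nabla u\cdot\nabla\phi+\frac1\delta\int_E\nabla u\cdot\nabla\phi=\Lambda\int_\Omega u\phi
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Here $\delta=\eps_{\rm ENZ}(\omega,\gamma)/\eps_D(\omega)$ and $\Lambda=c^{-2}\omega^2\eps_D(\omega)$. We use the materials of \cite[Section 3]{KV}: a Lorentz model with ENZ frequency $\omega_*$, and a lossless core. Then $\delta$ and $\Lambda$ are analytic near $(\omega_*,0)$, they are real when $\omega$ is real and $\gamma=0$, and at $(\omega_*,0)$
\[
\delta=0,\qquad \lambda:=\Lambda>0,\qquad b_1:=\partial_\omega\delta>0,\qquad
b_2:=-i\partial_\gamma\delta>0,\qquad b_3:=\partial_\omega\Lambda>0 .
\]

Suppose $\lambda$ is not a Dirichlet eigenvalue of $D$. Let $-\Delta\psi=\lambda\psi$ in $D$ with $\psi=1$ on $\partial D$, and set
\[
g=\lambda^{-1}\partial_\nu\psi,\qquad A=\pair g1=-\int_D\psi,\qquad \mathcal N=A+\int_D\psi^2,
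\]
where $\pair\cdot\cdot$ is the duality pairing on $\partial D$. Assume $A>0$. We call $E=\Omega\setminus\oD$ a \emph{shell} if $|E|=A$. By \cite[Theorem 3.1]{KV}, every shell has for small $\gamma$ a resonance
\begin{equation}\label{rate}
\omega=\omega_*-i\gamma\,\Gamma(J(E))+O(\gamma^2),\qquad
\Gamma(J)=\frac{b_2J}{b_1J+b_3\mathcal N/(2\lambda^2)} .
\end{equation}
The shape enters through $J(E)=\frac12\int_E|\nabla w_E|^2$, where
\begin{equation}\label{state}
-\Delta w_E=1\ \text{ in }E,\qquad \partial_\nu w_E=g\ \text{ on }\partial D,\qquad
\partial_{\nu_\Omega}w_E=0\ \text{ on }\partial\Omega .
\end{equation}
Since $\Gamma$ is increasing, the design problem is to minimize $J(E)$.

Kohn and Venkatraman proved that a concentric annulus is optimal when $D$ is a disk. For other cores they replaced the characteristic function $\chi_E$ by a density $0\le\theta\le1$, obtaining a convex problem. They left two questions open. Does this relaxation describe the limits of actual shells, as conjectured in \cite[Section 4.3]{KV}? And is there an optimal shell for a general core \cite[Remark 4.6]{KV}? We answer both, and we describe the optimal design whether or not it is a shell.

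\begin{itemize}
\item The relaxation is exact, and the optimal density is unique (Theorem \ref{t.exact}).

\item The optimal density equals $1$ on an open set. The rest of the material lies on straight fibers, along which the density is explicit (Theorem \ref{t.structure}). No bounding box is needed. If fibers are present, the number of holes tends to infinity along every minimizing sequence of shells (Theorem \ref{t.free}).

\item The admissible $\lambda$ form infinitely many bands, across each of which $A$ decreases from $\infty$ to $0$. At the thick end of each band there is an optimal shell, with analytic outer boundary. At the thin end of all but finitely many bands there is none, unless $D$ is a disk. If $D$ is smooth and nonconvex, fibers carry a positive fraction of the material at the thin end of infinitely many bands (Theorem \ref{t.bands}).

\item The error in \eqref{rate} depends on the shell, so optimizing the first-order term need not optimize the resonance. We prove that it does, asymptotically, provided the walls are not too thin (Theorem \ref{t.loss}).
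\end{itemize}

Most of the proofs turn on the quantity $P=\frac12|\nabla w|^2-w$, where $w$ solves the dual of the relaxed problem. The design is solid where $P>0$, and there $\Delta P\ge1$. This confines the solid part to a layer around the core, which is thin when $A$ is small. Elsewhere $\sqrt{2w}$ is the potential of an optimal transport problem, whose rays are the fibers. A thin shell must carry flux between the parts of $\partial D$ where $g$ has opposite signs. The cheapest route cuts across the concavities of $D$, and only fibers can go there.

Several lines of earlier work bear on ours.

\begin{itemize}
\item Relaxation by lamination is classical \cite{KS,MT,Al}. As explained in \cite[Section 4.3]{KV}, the standard results cover two nondegenerate materials, or a void phase with a load independent of the design. In \eqref{state} there is a void phase and the load is the design itself. Our construction combines lamination with extension across holes as in \cite{CS}.

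\item For two-phase conductors, Murat and Tartar \cite{MT} and Casado-D\'{\i}az \cite{CD} used overdetermined problems to show that unrelaxed optimizers force the domain to be a ball. Here the outcome is different, since every core has optimal shells at some frequencies. The relevant overdetermined problem is Schiffer's, and we use the theorems of Berenstein \cite{Be} and Williams \cite{Wi} about it. Whether homogenized regions occur in a related degenerate problem is studied in \cite{ABFL}.

\item The link between designs of small mass and optimal transport is due to Bouchitt\'e and Buttazzo \cite{BB}; see \cite{BIR} for elasticity. Lemma \ref{l.fiber} adapts known facts about transport rays \cite{EG,CFM}, using the Dacorogna--Moser flow as in \cite{Sa}. Our use of $P$ draws on the $P$-function method \cite{We} and on Caffarelli's nondegeneracy lemma \cite{Ca}.
\end{itemize}

Section \ref{s.exact} treats the relaxation, and Section \ref{s.structure} the structure of its solution. These two sections apply to any $g\in H^{-1/2}(\partial D)$ with $A=\pair g1>0$. Section \ref{s.bands} discusses the existence of optimal shells, and Section \ref{s.loss} returns to \eqref{res}.

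\section{Exactness of the relaxation}\label{s.exact}

After recalling the relaxed problem, we approximate an arbitrary density by shells, and then prove uniqueness.

\subsection{Preliminaries and a statement of the result}

A \emph{density} is a measurable $\theta:\R^2\setminus\oD\to[0,1]$ with bounded support. Weak convergence of densities means weak-$*$ convergence in $L^\infty$. Let $\mathcal T$ consist of the functions on $\R^2\setminus\oD$ that are $H^1$ on bounded parts, and are bounded and Lipschitz outside some disk. Put
\[
P[\phi]=\tfrac12|\nabla\phi|^2-\phi,\qquad L(\phi,\theta)=\int\theta P[\phi]+\pair g\phi,\qquad
J(\theta)=-\inf_{\phi\in\mathcal T}L(\phi,\theta).
\]
Then $J\ge0$ is convex and weakly lower semicontinuous, and it is infinite unless $\int\theta=A$. For a shell, $J(\chi_E)=J(E)$.

A \emph{box} is a bounded, connected Lipschitz domain $B\supset\oD$ such that $U=B\setminus\oD$ has area greater than $A$. Let $\mathcal B$ be the set of densities that vanish outside $U$, and let
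\[
I(\phi)=\int_UP[\phi]_++\pair g\phi .
\]
By \cite[Theorem 4.3]{KV}, $L$ has a saddle point $(w,\theta)$ on $H^1(U)\times\mathcal B$. Being a saddle point means that
\begin{gather}
\int\theta\,(\nabla w\cdot\nabla\phi-\phi)+\pair g\phi=0\quad\text{for all }\phi\in H^1(U),\label{EL}\\
\theta P[w]=P[w]_+\quad\text{a.e.\ in }U.\label{slack}
\end{gather}
Hence $J_B:=\min_{\mathcal B}J=-\min I$, and any minimizer of $I$ forms a saddle point with any minimizer of $J$. Taking $\phi=w$ gives $J_B=\frac12\int\theta|\nabla w|^2$. In the notation of \cite{KV}, $m=-\lambda^2\inf_{E\subset U}J(E)$ and $m_{\rm rel}=-\lambda^2J_B$.

\begin{theorem}\label{t.exact}
Let $B$ be any box.
\begin{enumerate}
\item[(a)] For each $\theta\in\mathcal B$ with $J(\theta)<\infty$ there are shells $E_k\subset U$ with $\chi_{E_k}\wto\theta$ and $J(E_k)\to J(\theta)$. In particular $m=m_{\rm rel}$.
\item[(b)] $J$ has exactly one minimizer $\theta_B$ in $\mathcal B$. Every minimizing sequence of shells in $U$ converges weakly to $\theta_B$.
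\end{enumerate}
\end{theorem}

\subsection{Approximation by shells}

\begin{proof}[Proof of Theorem \ref{t.exact}(a)]
By lower semicontinuity and a diagonal argument, it is enough to find shells weakly close to $\theta$ whose energy exceeds $J(\theta)$ by an arbitrarily small amount. By convexity we may replace $\theta$ by $(1-t)\theta+tA/|U|$ with $t$ small. So we assume $2c\le\theta\le1-2c$ in $U$ for some $c>0$. Let $w$ solve \eqref{EL} for this $\theta$.

\step1 Fix $0<\eps<c$. Let $Y$ be the unit square. For $c\le t\le1-c$, let $H_t$ be the concentric closed rectangle of width $1-\eps$ and height $(1-t)/(1-\eps)$. Then $Y\setminus H_t$ has area $t$, and it contains two full horizontal strips of total height $(t-\eps)/(1-\eps)$. The sets $Y\setminus H_t$ are uniformly Lipschitz. So each $\phi\in H^1(Y\setminus H_t)$ extends to $Y$ with
\begin{equation}\label{ext}
\int_Y|\nabla\phi|^2\le C_\eps\int_{Y\setminus H_t}|\nabla\phi|^2,
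\end{equation}
where $C_\eps\ge1$ is independent of $t$. Put $\tau=\eps/C_\eps$.

\step2 For $c\le\vartheta\le1$ with $\int_U\vartheta=A$ and a unit vector field $e$, define
\[
\widetilde J(\vartheta,e)=\sup_\phi\Big\{\int_U\vartheta\phi-\pair g\phi
-\frac12\int_U(\vartheta-\eps)(e\cdot\nabla\phi)^2+\tau|\nabla\phi|^2\Big\}.
\]
Choose $e_0$ with $\nabla w=|\nabla w|e_0$. By \eqref{EL}, the linear terms in $\widetilde J(\theta,e_0)$ add up to $\int\theta|\nabla w|\,e_0\cdot\nabla\phi$. Therefore
\[
\widetilde J(\theta,e_0)\le\frac12\int_U\frac{\theta^2}{\theta-\eps}|\nabla w|^2\le\frac{2c}{2c-\eps}J(\theta).
\]
Since $\tau>0$, the problem defining $\widetilde J$ is uniformly elliptic, so $\widetilde J$ is continuous under convergence in measure of $(\vartheta,e)$.

We can approximate $(\theta,e_0)$ in measure by pairs of the following kind. There are finitely many disjoint closed squares in $U$. On each of them $\vartheta\in[c,1-c]$ and $e$ are constant, and $e$ is parallel to a side. Elsewhere $\vartheta=1$. To get such a pair, approximate by functions that are constant on the cells of a fine grid, fill most of each cell with suitably oriented squares, and add a small constant to $\vartheta$ on the squares to make $\int\vartheta=A$. Fix such a pair with $\|\vartheta-\theta\|_{L^1}\le\eps$ and $\widetilde J(\vartheta,e)\le\widetilde J(\theta,e_0)+\eps$.

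\step3 Divide each square into $k^2$ equal cells. From each cell remove a scaled copy of $H_\vartheta$, with $e$ as the horizontal direction. What remains of $U$ is a shell $E_k$, and $\chi_{E_k}\wto\vartheta$. Extend $w_{E_k}$ by \eqref{ext} to $w_k\in H^1(U)$, normalized to have mean zero. Since
\[
C_\eps^{-1}\int_U|\nabla w_k|^2\le\int_{E_k}|\nabla w_k|^2=\int_{E_k}w_k-\pair g{w_k},
\]
a subsequence converges to some $v$, weakly in $H^1$ and strongly in $L^2$.

Let $s_k$ be the characteristic function of the strips together with the complement of the squares. Then $s_k\wto s=(\vartheta-\eps)/(1-\eps)$. In each square $s_k$ is invariant in the direction $e$, so $s_k\partial_ew_k=\partial_e(s_kw_k)\wto s\,\partial_ev$. Expanding $\int s_k(\partial_ew_k-\partial_ev)^2\ge0$ gives $\liminf\int s_k(\partial_ew_k)^2\ge\int s(\partial_ev)^2$. We also have
\[
\int_{E_k}|\nabla w_k|^2\ge(1-\eps)\int_Us_k(\partial_ew_k)^2+\tau\int_U|\nabla w_k|^2 .
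\]
As $J(E_k)=\int_{E_k}w_k-\pair g{w_k}-\frac12\int_{E_k}|\nabla w_k|^2$, it follows that $\limsup J(E_k)\le\widetilde J(\vartheta,e)$. Since $\eps$ is arbitrary, this proves (a).
\end{proof}

\subsection{Uniqueness of the optimal density}

\begin{proof}[Proof of Theorem \ref{t.exact}(b)]
Let $w$ minimize $I$, let $\theta_1,\theta_2$ minimize $J$, and put $\eta=\theta_1-\theta_2$. By \eqref{slack}, $|\nabla w|^2=2w$ a.e.\ on $\{\eta\ne0\}$. Test the difference of the two equations \eqref{EL} with $\zeta\sqrt{w_++\tau}$, where $\zeta\in C_c^\infty(\R^2)$ and $\tau>0$:
\[
\int\eta\sqrt{w_++\tau}\;\nabla w\cdot\nabla\zeta=\int\frac{\tau\,\eta\,\zeta}{\sqrt{w_++\tau}}=O(\sqrt\tau).
\]
So the $L^2$ field $\eta\sqrt{w_+}\,\nabla w$, extended by zero, is divergence free in $\R^2$. It equals $\nabla^\perp s$ for some $s\in H^1_{\rm loc}(\R^2)$ that vanishes in $D$.

Since $\nabla s\cdot\nabla w=0$, testing \eqref{EL} with $|s|$ gives $\int\theta_i|s|=0$ for $i=1,2$. Thus $s=0$, and hence $\nabla s=0$, a.e.\ on $\{\eta\neq0\}$. On that set $|\nabla s|=|\eta||\nabla w|^2/\sqrt2$, so $\eta\nabla w=0$. Now \eqref{EL} gives $\int\eta\phi=0$ for all $\phi$, so $\eta=0$. The statement about minimizing sequences follows from (a), weak compactness and lower semicontinuity.
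\end{proof}

\section{The structure of the optimal density}\label{s.structure}

This section has two main results. The first describes $\theta_B$. The second removes the box and shows what intermediate densities imply for actual shells.

\begin{theorem}\label{t.structure}
For any box there are a minimizer $w$ of $I$ and an open set $S\subset U$ with $|\partial S|=0$ that have the following properties. Write $V=U\setminus\overline S$.
\begin{enumerate}
\item[(a)] $\theta_B=1$ a.e.\ in $S$, and $\theta_B<1$ a.e.\ in $V$.
\item[(b)] In $V$ we have $w\ge0$, and $z=\sqrt{2w}$ satisfies $|\nabla z|\le1$.
\item[(c)] Almost every point of $\{0<\theta_B<1\}$ lies on a \emph{fiber}: an open segment in $V$, with both ends on $\partial V$, along which $z$ is an arclength parameter and
\begin{equation}\label{fiber}
\theta_B=\frac1{z^2(c_1+c_2z)}
\end{equation}
almost everywhere. The constants $c_1,c_2$ depend on the fiber.
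\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.free}
There is a density $\theta^*$ such that $\theta_B=\theta^*$ for every box containing a sufficiently large disk. The infimum of $J$ over all shells is $J^*:=J(\theta^*)$, and every minimizing sequence converges weakly to $\theta^*$. If $\theta^*$ is not a characteristic function, then for each $n$
\[
\inf\{J(\Omega\setminus\oD):\ \R^2\setminus\Omega\text{ has at most $n$ components}\}>J^* .
\]
\end{theorem}

\subsection{The solid part}\label{ss.solid}

We construct $w$ and $S$ in three steps. Disks of radius $r$ are written $B_r$.

\step1 \emph{Regularization.} Let $G_\eps$ be smooth and convex, with $G_\eps(t)=t$ for $t\ge0$ and $G_\eps'(t)=\eps$ for $t\le-\eps$. Then $G_\eps(t)\ge t$, and $G_\eps(t)\ge\vartheta t-\eps$ for each constant $\vartheta\in[\eps,1]$. Using one constant on each side of $A/|U|$, we see that the convex functionals
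\[
\int_UG_\eps(P[\phi])+\pair g\phi
\]
are coercive on $H^1(U)$, uniformly for small $\eps$. So they have minimizers $w_\eps$, bounded in $H^1(U)$, which satisfy \eqref{EL} with $\theta_\eps=G_\eps'(P[w_\eps])$.

Each $w_\eps$ is smooth in $U$ by classical scalar regularity theory \cite{Gi,LU}. Indeed, the integrand has quadratic growth, so $w_\eps$ is locally H\"older continuous; and for bounded values of $w_\eps$ the integrand has bounded second derivatives and is uniformly convex in the gradient.

Along a subsequence, $w_\eps\wto w$ and $\theta_\eps\wto\theta$. Since $0\le t_+-tG_\eps'(t)\le\eps(1+|t|)$, for every $\phi$ we have
\[
I(w_\eps)=L(w_\eps,\theta_\eps)+o(1)\le L(\phi,\theta)+o(1).
\]
Thus $\limsup I(w_\eps)\le-J(\theta)\le\min I$. So $w$ minimizes $I$, $\theta=\theta_B$, and $I(w_\eps)\to I(w)$. Write $p_\eps=P[w_\eps]_+$ and $p=P[w]_+$. By \eqref{EL} and \eqref{slack},
\[
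I(w_\eps)-I(w)=\int_U\big(p_\eps-\theta P[w_\eps]\big)+\frac12\int_U\theta|\nabla w_\eps-\nabla w|^2 .
\]
Both integrands are nonnegative, so both tend to zero in $L^1$. Hence $p_\eps\to\theta P[w]=p$ in $L^1(U)$.

\step2 \emph{Subharmonicity.} On the open set $\{p_\eps>0\}$ we have $-\Delta w_\eps=1$, and therefore $\Delta p_\eps=1+|\nabla^2w_\eps|^2$. By Kato's inequality,
\begin{equation}\label{sub}
\Delta p_\eps\ge(1+|\nabla^2w_\eps|^2)\chi_{\{p_\eps>0\}}\quad\text{in }U .
\end{equation}
Suppose $p_\eps(y)>0$ and $B_{2r}(y)\Subset U$. The maximum principle for $p_\eps-|x-y|^2/4$ on $\{p_\eps>0\}\cap B_r(y)$ gives a point of $\partial B_r(y)$ where $p_\eps\ge r^2/4$. The mean value inequality at that point gives $\int_{B_{2r}(y)}p_\eps\ge\pi r^4/4$.

Let $K$ be the support of $p$ in $U$. Each $y\in K$ is a limit of points where $p_\eps>0$, and $p$ is subharmonic. So $M(r)=\int_{B_r(y)}p$ satisfies
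\begin{equation}\label{M}
M(2r)\ge\frac{\pi r^4}4,\qquad M(r)\le\frac{|\{p>0\}\cap B_r(y)|}{\pi s^2}\,M(r+s),
\end{equation}
as long as the disks are compactly contained in $U$. If $\{p>0\}$ had Lebesgue density zero at $y$, the second inequality would give $M(r)\le2^{-5}M(2r)$ for small $r$, contradicting the first. Hence $p>0$ a.e.\ in $K$.

\step3 \emph{Openness.} Let $x_0$ be a Lebesgue point of $p$ and $w$, with values $p_0>0$ and $w_0$. We show that $x_0$ is interior to $K$. Disks are centered at $x_0$, and $C$ depends only on $p_0$ and $w_0$. Given a small $\eta>0$, choose $r<\eta$ so that $|p_\eps-p_0|+|w_\eps-w_0|$ has mean less than $\eta^2$ on $B_{2r}$ for all small $\eps$. Testing \eqref{sub} with a cutoff $\zeta$ gives
\[
\int_{B_r\cap\{p_\eps>0\}}|\nabla^2w_\eps|^2\le\int(p_\eps-p_0)\Delta\zeta\le C\eta^2 .
\]
So there are $s\in(r/2,r)$ and $y\in\partial B_s$ with
\[
s\int_{\partial B_s\cap\{p_\eps>0\}}|\nabla^2w_\eps|^2+|p_\eps(y)-p_0|+|w_\eps(y)-w_0|\le C\eta^2 .
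\]
In particular $|\nabla w_\eps(y)|\le C$. On the component of $\partial B_s\cap\{p_\eps>0\}$ through $y$, both $\nabla w_\eps$ and $w_\eps$ oscillate by at most $C\eta$. Thus $p_\eps\ge p_0-C\eta$ there, and the component is the whole circle.

Let $a$ be the affine Taylor polynomial of $w_\eps$ at $y$. On the unit circle, the function $x\mapsto s^{-1}(w_\eps-a)(x_0+sx)$ has $H^2$ norm at most $C\eta$. By Fourier series, its harmonic extension has gradient at most $C\eta$. So the solution $h$ of $-\Delta h=1$ in $B_s$ with $h=w_\eps$ on $\partial B_s$ satisfies $P[h]\ge p_0-C\eta\ge p_0/2$. Therefore
\[
\int_{B_s}G_\eps(P[w_\eps])\ge\int_{B_s}P[w_\eps]=\int_{B_s}G_\eps(P[h])+\frac12\int_{B_s}|\nabla(w_\eps-h)|^2 .
\]
Minimality forces $w_\eps=h$. Hence $p\ge p_0/2$ in $B_{r/2}$, as claimed.

\medskip
Let $S$ be the interior of $K$. Steps 2 and 3 give $|K\setminus S|=0$, so $K=\overline S\cap U$ and $|\partial S|=0$. By \eqref{slack}, $\theta_B=1$ a.e.\ in $S$. In $V$ we have $P[w]\le0$, which is part (b) of Theorem \ref{t.structure}.

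\subsection{The fibers}

The rest of Theorem \ref{t.structure} follows from the next lemma with $O=V$ and $\vartheta=\theta_B$. Its hypotheses are then \eqref{EL} and \eqref{slack}.

\begin{lemma}\label{l.fiber}
Let $O$ be open, and let $z\ge0$ be locally Lipschitz in $O$ with $|\nabla z|\le1$. Suppose $0\le\vartheta\le1$ satisfies
\[
-\nabla\cdot(\vartheta z\nabla z)=\vartheta,\qquad \vartheta z(1-|\nabla z|)=0 .
\]
Then $\vartheta<1$ a.e. Moreover, for a.e.\ $x$ with $\vartheta(x)>0$, the function $z$ is an arclength parameter on the maximal open segment in $O$ through $x$ with direction $\nabla z(x)$, and $\vartheta$ is positive and of the form \eqref{fiber} a.e.\ on this segment.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(O)$. Testing with $\zeta(1-z/\tau)_+$ gives $\int_{\{z=0\}}\vartheta\zeta\le C\tau$, so $\vartheta=0$ a.e.\ on $\{z=0\}$. Put $\rho=\vartheta z^2$ and $\xi=\nabla z$. Testing with $\zeta z$ gives $\nabla\cdot(\rho\xi)=0$.

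\step1 Fix concentric disks $B_r\subset B_{4r}\Subset O$. With mollifiers $\eta_n$, put $\rho_n=\rho*\eta_n+1/n$ and $q_n=(\rho\xi)*\eta_n$. The flow $X^n_t$ of $q_n/\rho_n$ has speed at most $1$ and preserves $\rho_n\,dx$. For $0<t\le r$,
\[
\int_{B_{2r}}\rho_n\,\big(t-z\circ X^n_t+z\big)\le t\int_{B_{3r}}(\rho_n-q_n\cdot\xi)\longrightarrow0,
\]
and both integrands are nonnegative. So along a subsequence $z(X_t^n(x))\to z(x)+t$ for $\rho$-a.e.\ $x\in B_{2r}$. Since $|X^n_t(x)-x|\le t$ and $z$ is $1$-Lipschitz, at points of differentiability this forces $X^n_t(x)\to T_t(x):=x+t\xi(x)$. The same argument works for negative $t$. Thus for each $|t|\le r$ we have $z\circ T_t=z+t$ $\rho$-a.e.\ in $B_{2r}$, and
\begin{equation}\label{push}
\int_{B_{2r}}(\phi\circ T_t)\,\rho=\int\phi\,\rho
\end{equation}
for all $\phi\in C_c(B_r)$, hence for all bounded Borel $\phi$ vanishing outside $B_r$.

\step2 Let $N\subset B_{2r}$ be the set where $\rho>0$, $|\xi|=1$ and $z\circ T_{\pm r}=z\pm r$. For $x,y\in N$ the Lipschitz bound on $z$ gives $|T_rx-T_{-r}y|+|T_ry-T_{-r}x|\ge4r$. The parallelogram law then yields $r|\xi(x)-\xi(y)|\le|x-y|$. So $T_t$ is bi-Lipschitz on $N$ for $|t|<r$. Since $|\xi|=1$ on $N$, the approximate derivative $\nabla\xi$ is singular, and $T_t$ has Jacobian $1+tk(x)$ with $k=\operatorname{tr}\nabla\xi$. By \eqref{push}, the area formula and Fubini's theorem,
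\[
\rho(T_tx)=\frac{\rho(x)}{1+tk(x)}
\]
for a.e.\ $x\in N$ and a.e.\ $|t|<r$ with $T_tx\in B_r$. This is \eqref{fiber}, locally.

The function \eqref{fiber} is never constant, so it equals $1$ at only finitely many points of a segment. Take $\phi=\chi_{\{\vartheta=1\}\cap B_r}$ in \eqref{push} and integrate in $t$. This shows $|\{\vartheta=1\}\cap B_r|=0$.

Finally, apply these conclusions to all disks with rational centers and radii. By \eqref{push}, preimages of $\rho$-null sets under $T_t$ are $\rho$-null. So, starting from $\rho$-a.e.\ point, we may take repeated rational steps along its segment and use the local conclusion at each new point. The direction does not change, because $z$ has slope $1$ along the segment. The rational functions \eqref{fiber} agree on overlaps. This covers the maximal segment.
\end{proof}

\begin{remark}
Fibers require $g$ to change sign. If $g\ge0$, testing \eqref{EL} with $w_+$ and using \eqref{slack} gives $\int\theta_Bw_+\le0$, whereas $w>0$ on fibers.
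\end{remark}

\subsection{Removing the box}\label{ss.free}

Fix a disk $B_{R_1}\supset\oD$, centered at the origin, with $|B_{R_1}\setminus\oD|\ge2A$. Let $\theta_0\le\frac12$ be the constant density of mass $A$ on $B_{R_1}\setminus\oD$. Take the box $B=(-R,R)^2$ with $R>R_1$. Since $0\ge I(w)\ge\frac12\int p+L(w,\theta_0)$, we have
\[
\int_Up\le2J(\theta_0)\le C_1A^{-1}\|g\|_{H^{-1/2}}^2,\qquad C_1=C_1(D,R_1).
\]

Extend $w_\eps$ by repeated even reflection in the sides of $B$. It solves its Euler--Lagrange equation, and so is a local minimizer, away from the copies of $\oD$. Hence \eqref{M} holds for $y\in S$ and all radii less than $\dist(y,D)$. Such a disk meets at most $16$ copies of $B$, and in each copy $|\{p>0\}|\le A$. With $s=4\sqrt A$ we get $M(s)\ge4\pi A^2$ and $M(r+s)\ge\pi M(r)$, while $M\le16\int_Up$. Therefore
\begin{equation}\label{layer}
\dist(y,D)\le C\sqrt A\,\log\big(2+C_1A^{-3}\|g\|_{H^{-1/2}}^2\big)\qquad\text{for all }y\in S,
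\end{equation}
with $C$ absolute. Choose $R_0\ge R_1$ so that $B_{R_0}$ compactly contains this neighborhood of $D$. This choice is independent of $R$, so we may fix $R>R_0+1$.

Let $\Phi$ be the identity on $B_{R_0}$, and let $\Phi(x)=\varphi(|x|)x/|x|$ outside, where $\varphi(R_0)=R_0$, $0<\varphi'<1$ and $\varphi<R_0+1$. Put $w^*=w\circ\Phi\in\mathcal T$. Outside $B_{R_0}$ the derivative of $\Phi$ is a strict contraction and $P[w]\le0$. So
\begin{equation}\label{strict}
P[w^*]\le0\quad\text{outside }B_{R_0},\qquad\text{with strict inequality where }\nabla w^*\ne0 .
\end{equation}
In particular $I(w^*)=I(w)$, and $(w^*,\theta_B)$ is a saddle point. By \eqref{slack} and \eqref{strict}, $\theta_B\nabla w^*=0$ outside $B_{R_0}$. Then \eqref{EL} shows that $\theta_B=0$ there.

Set $\theta^*=\theta_B$. The pair $(w^*,\theta^*)$ satisfies \eqref{EL}--\eqref{slack} in every box containing $B_{R_0}$, so $\theta^*$ is the optimal density of each such box. By Theorem \ref{t.exact}, $J^*$ is the infimum over all shells. \emph{From now on $w$ denotes $w^*$, $P=P[w]$, and $V=\R^2\setminus(\oD\cup\overline S)$.}

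The convergence of minimizing sequences is the case $\sigma_k=\nabla w_{E_k}$ of the following lemma.

\begin{lemma}\label{l.gap}
Let $E_k$ be shells, and let $\sigma_k\in L^2(E_k;\R^2)$ satisfy
$\int_{E_k}(\sigma_k\cdot\nabla\phi-\phi)+\pair g\phi\to0$ for each $\phi\in\mathcal T$. Then
\begin{equation}\label{gap}
\frac12\int_{E_k}|\sigma_k|^2=J^*+\frac12\int_{E_k}|\sigma_k-\nabla w|^2+\int(P_+-\chi_{E_k}P)+o(1),
\end{equation}
and both integrands on the right are nonnegative. If the left side tends to $J^*$, then $\chi_{E_k}\wto\theta^*$.
\end{lemma}

\begin{proof}
To get \eqref{gap}, expand the square, take $\phi=w$, and use $\int P_++\pair gw=-J^*$. If both remainders tend to zero, any weak limit $\vartheta$ of $\chi_{E_k}$ satisfies \eqref{slack}, and satisfies \eqref{EL} for compactly supported $\phi$. As above, \eqref{strict} implies that $\vartheta=0$ outside $B_{R_0}$. So $\vartheta=\theta^*$ by uniqueness.
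\end{proof}

\subsection{Fibers force infinitely many holes}

It remains to prove the last assertion of Theorem \ref{t.free}. The idea is that if there are few holes, a short cut across the fibers disconnects material from the core, and near-optimality forbids this.

Suppose $\theta^*$ is not a characteristic function, $J(E_k)\to J^*$, and each $\R^2\setminus\Omega_k$ has at most $n$ components. By \eqref{gap}, $\int_{E_k}P_-\to0$, and
\begin{equation}\label{almost}
\int_{E_k}(\nabla w\cdot\nabla\phi_k-\phi_k)\to0
\end{equation}
whenever $\phi_k\in H^1(E_k)$ vanishes near $\partial D$ and $\|\nabla\phi_k\|_{L^2(E_k)}$ is bounded.

\step1 Choose a point of $V$ where $\theta^*>0$, $z=z_0>0$ and $|\nabla z|=1$, which is a Lebesgue point of $\theta^*$ and $\nabla z$ and a point of differentiability of $z$. Use coordinates in which it is the origin and $\nabla z(0)=e_1$. For small $r<z_0$ we have $B_{(4n+1)r}\Subset V$, and $|z-z_0-x_1|<r/10$ in this disk.

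Since $\chi_{E_k}\wto\theta^*<1$ in $V$, each of the $n+1$ points $(0,4ir)$, $0\le i\le n$, is a limit of points outside $\Omega_k$. Two of the latter, $a_k$ and $b_k$, lie in the same component of $\R^2\setminus\Omega_k$. Along a subsequence they converge to distinct points $a$ and $b$. Let $\Sigma_k=[a_k,b_k]$, $q=(a+b)/2$, and
\[
Q=B_r(q),\qquad Q^\pm=Q\cap\{\pm x_1>r/3\},\qquad t_\pm=\tfrac12(z_0\pm r/5)^2 .
\]
For large $k$, $\Sigma_k$ cuts $Q$ into a left part containing $Q^-$ and a right part containing $Q^+$. Moreover $t_-<w<t_+$ near $\Sigma_k$, while $w<t_-$ in $Q^-$ and $w>t_+$ in $Q^+$.

\step2 The function $\frac1{2\pi}\arg\frac{x-a_k}{x-b_k}$ has a continuous branch on $\Omega_k$, and another on $\R^2\setminus\Sigma_k$. Their difference gives an integer-valued function $n_k$, locally constant on $\Omega_k\setminus\Sigma_k$. We normalize it to vanish on $\oD$ and to increase by $1$ across $\Sigma_k$ from left to right. Let $Z_k=\{n_k\ne0\}$. The functions $\chi_{Z_k}(w-t_+)_+$ and $\chi_{Z_k}(t_--w)_+$ vanish near $\Sigma_k$, so they may be used in \eqref{almost}:
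\[
\int_{Z_k\cap\{w>t_+\}}\big(|\nabla w|^2-w+t_+\big)\to0,\qquad
\int_{Z_k\cap\{w<t_-\}}\big(|\nabla w|^2+t_--w\big)\to0 .
\]
The first integrand is at least $t_+-P_-$. It follows that $|Z_k\cap Q^\pm|\to0$.

\step3 Let $F_k\subset E_k\cap Q$ be the set where $n_k=0$ to the left of $\Sigma_k$ and $n_k=1$ to the right. Up to a null set, it is a union of components of $E_k\cap Q$. So \eqref{almost} applies to $\chi_{F_k}\zeta$ for $\zeta\in C_c^\infty(Q)$. A weak limit $\vartheta\le\theta^*$ of $\chi_{F_k}$ therefore satisfies the hypotheses of Lemma \ref{l.fiber} in $Q$. By Step 2, $\vartheta=\theta^*$ in $Q^-$ and $\vartheta=0$ in $Q^+$.

If $r$ is small, the points of $B_{r/10}(q-\frac r2e_1)\subset Q^-$ where $\theta^*>0$ and $|\nabla z-e_1|<1/20$ form a set of positive measure. Their segments enter $Q^+$. By Lemma \ref{l.fiber}, $\vartheta$ stays positive along them. This contradiction completes the proof of Theorem \ref{t.free}. \qed

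\section{Existence and nonexistence of optimal shells}\label{s.bands}

We now fix $D$ and let $\lambda$ vary, writing $\psi_\lambda$, $g_\lambda$ and $A(\lambda)$ when needed. A shell is \emph{optimal} if $J(E)=J^*$. By Theorem \ref{t.free} there is at most one.

We recall some facts from \cite[Section 2.1.3]{KV}. In terms of orthonormal Dirichlet eigenfunctions $\varphi_n$ of $D$ with eigenvalues $\mu_n$,
\begin{equation}\label{series}
\psi_\lambda=1+\lambda\sum_n\frac{\int_D\varphi_n}{\mu_n-\lambda}\,\varphi_n ,
\end{equation}
where terms with $\int_D\varphi_n=0$ are omitted. Let $m_1<m_2<\cdots$ be the infinitely many eigenvalues that remain. We use \eqref{series} to define $\psi_\lambda$ for all other $\lambda$; then $g_\lambda$ is continuous in $\lambda$ with values in $H^{-1/2}$. The function $A(\lambda)$ is negative below $m_1$. It decreases from $+\infty$ to $-\infty$ on $(m_j,m_{j+1})$, and we call its zero $\ell_j$. The admissible $\lambda$ thus form the \emph{bands} $(m_j,\ell_j)$.

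The flux $g_{\ell_j}$ at the thin end of a band has mean zero. Its Monge--Kantorovich norm in the exterior of the core is
\[
W_j=\sup\{\pair{g_{\ell_j}}\zeta:\ |\nabla\zeta|\le1\text{ in }\R^2\setminus\oD\}.
\]
When $\partial D$ is smooth, $\kappa$ denotes its curvature, positive for a disk.

\begin{theorem}\label{t.bands}
Let $D$ be any bounded, simply connected Lipschitz domain.
\begin{enumerate}
\item[(a)] For each $j$ and all $\lambda>m_j$ close to $m_j$, there is an optimal shell. Its outer boundary is an analytic Jordan curve.
\item[(b)] As $\lambda\uparrow\ell_j$ we have $2AJ^*\to W_j^2$. If $g_{\ell_j}\ne0$, there is no optimal shell for $\lambda<\ell_j$ close to $\ell_j$.
\item[(c)] If $\partial D$ is smooth and $g_{\ell_j}$ does not vanish identically on $\{\kappa<0\}$, then
\[
\liminf_{\lambda\uparrow\ell_j}\frac1A\int_{\{0<\theta^*<1\}}\theta^*>0 .
\]
\item[(d)] If $D$ is not a disk, then $g_{\ell_j}\neq0$ for all but finitely many $j$. If $D$ is smooth and nonconvex, the hypothesis of (c) holds for infinitely many $j$. It holds for every $j$ if the part $\{\kappa<0\}$ of $\partial D$ is not analytic.
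\end{enumerate}
\end{theorem}

Together with \cite[Theorem 4.1]{KV}, this shows that the disk is the only core with an optimal shell at every admissible frequency. Together with Theorem \ref{t.free}, it shows that every smooth nonconvex core has infinitely many intervals of frequencies in which shells with a bounded number of holes stay strictly above the optimum.

\subsection{A criterion for optimality}

Under extra smoothness assumptions, the necessity in the next proposition is contained in \cite[Proposition 4.4]{KV}. To rule out all shells, we need it for Lipschitz boundaries.

\begin{proposition}\label{p.crit}
A shell $E$ is optimal if and only if the additive constant in $w_E$ can be chosen so that $w_E=0$ on $\partial\Omega$ and $P[w_E]\ge0$ in $E$.
\end{proposition}

\begin{proof}
If these conditions hold, then $w_E$, extended by zero, forms a saddle point with $\chi_E$ in every large box.

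Conversely, suppose $\theta^*=\chi_E$. Then $w$ solves \eqref{state}, with $P\ge0$ in $E$ and $P\le0$ outside $\Omega$. So the trace of $w$ on $\partial\Omega$ is nonnegative and Lipschitz, and $w$ is continuous up to $\partial\Omega$. Assume $\max_{\partial\Omega}w=w(x_0)>0$. Choose a Lipschitz Jordan domain $E'\subset E$ that agrees with $E$ near $x_0$ and in which $|\nabla w|\ge c>0$. Let $\Psi$ map the upper half-plane conformally onto $E'$, with $\Psi(0)=x_0$. Extend $f=w\circ\Psi$ and $|\Psi'|$ evenly across the real axis. By the Neumann condition, near $0$ we have
\[
-\Delta f=|\Psi'|^2,\qquad c|\Psi'|\le|\nabla f| .
\]
Since $E'$ is a quasidisk, $\Psi'\in L^q$ near $0$ for some $q>2$ \cite{AIM}. While $q<4$, the two relations improve $q$ to $2q/(4-q)$. After finitely many steps we find that $\nabla f$ and $\Psi'$ are bounded near $0$. So $f\in C^{1,\alpha}$ for every $\alpha<1$.

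Now $f$ is even, and its restriction to the real axis has a local maximum at $0$. Hence $\nabla f(0)=0$, and integrating $\Psi'$ gives $|\Psi(it)-x_0|\le Ct^{1+\alpha}$. On the other hand, $\im\Psi^{-1}$ is harmonic and vanishes on $\partial E'$ near $x_0$. There is an exterior cone at $x_0$, so comparison with a homogeneous harmonic function in a sector gives $\im\Psi^{-1}(x)\le C|x-x_0|^\beta$ for some $\beta>\frac12$. Thus $t\le Ct^{(1+\alpha)\beta}$ for small $t$. This is false when $\alpha$ is close to $1$.
\end{proof}

\subsection{Thick shells}

\begin{proof}[Proof of Theorem \ref{t.bands}(a)]
Assume $0\in D$, write $r=|x|$, and define $R$ by $\pi R^2=A+|D|$. As $\lambda\downarrow m_j$ we have $R\to\infty$, and \eqref{series} gives $\|\psi\|_{L^2}\le CA$. By the Rellich--Ne\v{c}as estimate \cite[Theorem 4.24]{Mc}, $\|g\|_{L^2(\partial D)}\le CR^2$. Let
\[
v_0=\frac{r^2-R^2}4+\frac{R^2}2\log\frac Rr\quad(r\le R),\qquad v_0=0\quad(r\ge R).
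\]
Then $\Delta v_0=\chi_{B_R}$ outside $D$, and $\int_{\partial D}\partial_\nu v_0=-A$. So there is a decaying harmonic function $h$ outside $D$ with $\partial_\nu(v_0+h)=-g$. The $L^\infty$ estimate for the Neumann problem with $L^2$ data, followed by the Kelvin transform, gives $|h|\le C_0R^2/r$.

Put $v_\pm=v_0+h\pm2C_0R$. For $r\ge R/2$ we have $v_-\le v_0\le v_+$. For $r\le R/2$ we have $v_0\ge\frac18R^2\log(R/r)$; since $r$ is bounded below outside $D$, it follows that $v_-\ge v_0/2>0$ there when $R$ is large.

Let $v$ solve the obstacle problem
\[
\min\Big\{\int_{B_{2R}\setminus\oD}\big(\tfrac12|\nabla v|^2+v\big)-\pair gv:\ v\ge0,\ v=0\text{ on }\partial B_{2R}\Big\}.
\]
We have $v_+\ge0$ and $\Delta v_+\le1$, while $\Delta v_-=1$ wherever $v_->0$. Using $\min(v,v_+)$ and $\max(v,v_-)$ in the variational inequality therefore gives $v_-\le v\le v_+$. The constraint is thus inactive for $r\le R/2$, so $\partial_\nu v=-g$ on $\partial D$. Also $\Delta v=\chi_{\{v>0\}}$, and $R^{-2}v(Ry)$ converges uniformly on $\frac14\le|y|\le2$ to the radial solution whose free boundary is the unit circle.

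We use two standard facts about the obstacle problem \cite{Ca,PSU,KN}. A solution that is sufficiently small in a disk vanishes in the concentric disk of half the radius. A solution that is sufficiently close to $\frac12(x\cdot e)_+^2$ in a disk is, in a smaller disk, monotone in a cone of directions about $e$, and its free boundary there is an analytic graph. We apply the first fact outside the unit circle, together with the maximum principle near $|y|=2$. We apply the second in small disks centered on the unit circle. For large $R$, they show that $\Omega=\oD\cup\{v>0\}$ is bounded by one analytic Jordan curve, on which $v$ and $\nabla v$ vanish.

Hence $-v$ solves \eqref{state}, which implies $|E|=A$. Since $P[-v]\ge v\ge0$, Proposition \ref{p.crit} shows that $E$ is optimal.
\end{proof}

\subsection{Thin shells}

In this subsection $\lambda\uparrow\ell_j$, so $A\to0$ and $g\to g^\circ:=g_{\ell_j}$. By \eqref{layer}, the solid part $S$ lies within $O(\sqrt A\,|\log A|)$ of $D$. In particular, the radius $R_0$ of Section \ref{ss.free} may be held fixed. Let $U_0=B_{R_0}\setminus\oD$. The number $W_j$ is unchanged if $\zeta$ is only defined on $U_0$, since $\zeta$ can be extended by radial projection.

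\begin{proof}[Proof of Theorem \ref{t.bands}(b)]
If $|\nabla\zeta|\le1$ in $U_0$ and $t>0$, then
\[
J^*\ge-L(-t\zeta,\theta^*)\ge t\big(\pair g\zeta-A\|\zeta\|_\infty\big)-\tfrac12At^2 .
\]
Optimizing in $t$ and then in $\zeta$ gives $\liminf2AJ^*\ge W_j^2$.

For the upper bound, consider the fields $\sigma\in L^2(U_0)$ with $\int\sigma\cdot\nabla\phi=-\pair{g^\circ}\phi$ for all $\phi\in H^1(U_0)$. By the Hahn--Banach theorem, the infimum of $\|\sigma\|_{L^1}$ over these fields is $W_j$. Fix one, and put $\mu=\min(|\sigma|,1/\tau)+\tau$ and $\theta=A\mu/\int\mu$. For small $A$ this is a density. The functional $\phi\mapsto\int\theta\phi-\pair g\phi$ vanishes on constants and tends to $-g^\circ$ in norm. So it equals $\int\sigma_\lambda\cdot\nabla\phi$ for some fields $\sigma_\lambda\to\sigma$ in $L^2$. Then $J^*\le J(\theta)\le\frac12\int|\sigma_\lambda|^2/\theta$, and
\[
\limsup2AJ^*\le\int\mu\,\int\frac{|\sigma|^2}\mu
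\le\big(\|\sigma\|_{L^1}+\tau|U_0|\big)\big(\|\sigma\|_{L^1}+\tau\|\sigma\|_{L^2}^2\big).
\]
Letting $\tau\to0$ and optimizing in $\sigma$ proves that $2AJ^*\to W_j^2$.

Suppose an optimal shell exists. It lies in $U_0$. By Proposition \ref{p.crit}, $w_E$ extends by zero to a function in $H^1(U_0)$ that vanishes on $\partial B_{R_0}$. The Poincar\'e inequality in the fixed domain $U_0$ gives
\[
2J^*=\|\nabla w_E\|_{L^2}^2=\int_Ew_E-\pair g{w_E}\le C\|\nabla w_E\|_{L^2},
\]
so $J^*\le C$ with $C$ independent of $\lambda$. But if $g^\circ\ne0$, then $W_j>0$ and $J^*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bands}(c)]
Suppose instead that $\int_V\theta^*=o(A)$ along a sequence. By (b) and the Cauchy--Schwarz inequality,
\[
\int_S\theta^*|\nabla w|\le W_j+o(1),\qquad\int_V\theta^*|\nabla w|\to0 .
\]
Let $\zeta$ be smooth on $\partial D$ with arclength derivative $|\zeta'|\le1$. Extend it smoothly with zero normal derivative. Since $S$ shrinks to $\partial D$, we have $|\nabla\zeta|\le1+o(1)$ on $S$. Passing to the limit in \eqref{EL} gives $\pair{g^\circ}\zeta\le W_j$. By approximation, this holds for all Lipschitz $\zeta$ on $\partial D$ with $|\zeta'|\le1$.

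The supremum defining $W_j$ is attained at some $\zeta_0$, by the Arzel\`a--Ascoli theorem. Its trace satisfies $|\zeta_0'|\le1$, so it maximizes $\pair{g^\circ}\zeta$ in this class. Let $G$ be a primitive of $g^\circ$ on $\partial D$ having $0$ as a median. Then $\pair{g^\circ}\zeta=-\int G\zeta'$, and the maximum is $\int|G|$. Hence $\zeta_0'=-\operatorname{sgn}G$ a.e.\ on $\{G\ne0\}$.

By hypothesis, $G\ne0$ at some point where $\kappa<0$. On a short arc about this point, $\zeta_0$ changes by the length of the arc. But the chord lies outside $D$ and is strictly shorter. This contradicts $|\nabla\zeta_0|\le1$.
\end{proof}

\subsection{The flux at the ends of the bands}

\begin{proof}[Proof of Theorem \ref{t.bands}(d)]
If $g_{\ell_j}=0$, then $\psi_{\ell_j}$ is a Neumann eigenfunction, with positive eigenvalue, that equals $1$ on $\partial D$. Williams \cite{Wi} proved that a Lipschitz Jordan domain with one such eigenfunction has analytic boundary. Berenstein \cite{Be} proved that a smooth, simply connected planar domain with infinitely many such eigenvalues is a disk. This gives the first assertion. If $\partial D$ is smooth and $g_{\ell_j}$ vanishes on an open arc, that arc is analytic by \cite{KN}. This gives the last assertion.

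Now let $D$ be smooth and nonconvex. Choose a smooth $\zeta\ge0$ on $\partial D$, not identically zero, supported in $\{\kappa<0\}$. Suppose $\pair{g_{\ell_j}}\zeta=0$ for all large $j$. We obtain a contradiction by computing $F(\lambda)=\pair{g_\lambda}\zeta/\pair{g_\lambda}1$ in two ways for $\lambda<0$.

\step1 Let $H$ be the harmonic extension of $\zeta$ to $D$. Green's formula gives $\pair{g_\lambda}\zeta=-\int_D\psi_\lambda H$ for all $\lambda\neq0$. Let $f_n$ be an $L^2$-orthonormal eigenbasis for the Dirichlet integral on $H^1_0(D)\oplus\R$, with eigenvalues $\tau_n$ and boundary values $\beta_n$. We may arrange that at most one $f_n$ in each eigenspace has $\beta_n\ne0$.

If $\beta_n\ne0$ and $\tau_n>0$, then $f_n/\beta_n=\psi_{\tau_n}$. Indeed, $f_n/\beta_n$ solves the boundary value problem for $\psi$ at $\lambda=\tau_n$. Its solvability forces any Dirichlet eigenfunction with eigenvalue $\tau_n$ to have mean zero, and $f_n$ is orthogonal to these by our choice of basis. Since $\int_Df_n=0$, we also have $\tau_n=\ell_j$ for some $j$.

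Green's formula gives $(\tau_n-\lambda)\int_D\psi_\lambda f_n=\lambda\beta_n\pair{g_\lambda}1$. By Parseval's identity,
\[
F(\lambda)=-\lambda\sum_n\frac{\beta_n\int_Df_nH}{\tau_n-\lambda}
=\frac1{|D|}\int_DH+\lambda\sum_j\frac{\pair{g_{\ell_j}}\zeta}{\|\psi_{\ell_j}\|_{L^2}^2(\ell_j-\lambda)} .
\]
By assumption the sum is finite. So $F(-k^2)=\text{const}+O(k^{-2})$ as $k\to\infty$.

\step2 For $\lambda=-k^2$, $\psi_\lambda$ has the usual boundary layer expansion $e^{-kd}(a_0+a_1/k+\cdots)$, where $d=\dist(\cdot,\partial D)$. On $\partial D$ we have $a_0=1$ and $a_i=0$ for $i\geq1$, and the transport equation $2\nabla d\cdot\nabla a_0+a_0\Delta d=0$ gives $\partial_da_0=\kappa/2$. Thus $\partial_\nu\psi_\lambda=k-\kappa/2+O(1/k)$. Since $\int_{\partial D}\kappa=2\pi$,
\[
F(-k^2)=\frac1{|\partial D|}\int_{\partial D}\zeta
+\frac1{2k|\partial D|}\int_{\partial D}\Big(\frac{2\pi}{|\partial D|}-\kappa\Big)\zeta+O(k^{-2}).
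\]
The coefficient of $1/k$ is positive, which contradicts Step 1.
\end{proof}

\section{Optimality at positive loss}\label{s.loss}

We have seen that good shells may have to be arbitrarily fine, and \eqref{rate} gives no uniform control over such families. So we return to \eqref{res} and let the shell vary with the loss. Throughout this section $\lambda=\Lambda(\omega_*)$ lies in a band and is not a Dirichlet eigenvalue of $D$.

\begin{theorem}\label{t.loss}
Let $\gamma_k\downarrow0$. Let $E_k$ be shells containing the layers $\{0<\dist(x,D)<h_k\}$, with $h_k\le1$. Let $\omega_k$ be any resonance of $E_k$ at loss $\gamma_k$ such that
\begin{equation}\label{wall}
(\gamma_k+|\omega_k-\omega_*|)^2=o(h_k).
\end{equation}
Then
\[
\liminf_{k\to\infty}\frac{-\im\omega_k}{\gamma_k}\ge\Gamma(J^*).
\]
If the ratio converges to $\Gamma(J^*)$, then $\chi_{E_k}\wto\theta^*$. For every sequence $\gamma_k\downarrow0$, one can choose such $E_k$ and $\omega_k$ (for large $k$) so that it does.
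\end{theorem}

For a fixed wall thickness, \eqref{wall} says only that $\omega_k\to\omega_*$. For resonances within $O(\gamma_k)$ of $\omega_*$, it allows any walls much thicker than $\gamma_k^2$. Nothing is assumed about the rest of the shell.

\begin{proof}
Let $u_k,\delta_k,\Lambda_k$ be as in \eqref{res}, normalized by $\int_{\Omega_k}|u_k|^2=\mathcal N$. By \eqref{wall}, $\Lambda_k\to\lambda$ and $|\delta_k|^2=o(h_k)$. On $E_k$ put $\sigma_k=(\lambda\delta_k)^{-1}\nabla u_k$, and let $J_k=\frac12\int_{E_k}|\sigma_k|^2$.

\step1 Testing \eqref{res} with $\overline{u_k}$ gives
\begin{equation}\label{energy}
\int_D|\nabla u_k|^2+2\lambda^2\,\overline{\delta_k}\,J_k=\Lambda_k\mathcal N .
\end{equation}
Since $\delta$ and $\Lambda$ are real when $\im\omega=\gamma=0$,
\[
\im\delta_k=(b_1+o(1))\im\omega_k+(b_2+o(1))\gamma_k,\qquad \im\Lambda_k=(b_3+o(1))\im\omega_k .
\]
The imaginary part of \eqref{energy} therefore gives $-\im\omega_k/\gamma_k=\Gamma(J_k)+o(1)$, whatever the size of $J_k$. As $\Gamma$ is strictly increasing on $[0,\infty]$, we may restrict attention to subsequences along which $J_k$ is bounded.

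\step2 We then have $\int_{E_k}|\nabla u_k|^2=O(|\delta_k|^2)=o(h_k)$. In a bi-Lipschitz collar of $\partial D$, stretch the layer to unit thickness and apply the trace inequality. This gives constants $c_k$ with
\[
\|u_k-c_k\|_{H^{1/2}(\partial D)}^2\le\frac C{h_k}\int_{E_k}|\nabla u_k|^2\to0 .
\]
After a change of phase, $c_k\ge0$. By \eqref{energy}, $u_k$ is bounded in $H^1(D)$, so along a subsequence $c_k\to c$. Since $\lambda$ is not a Dirichlet eigenvalue, $u_k\to c\psi$ strongly in $H^1(D)$. Green's formula gives $\int_D|\nabla\psi|^2=\lambda\mathcal N$, so \eqref{energy} forces $c=1$.

The normalization now gives $\int_{E_k}|u_k|^2\to A$. Testing \eqref{res} with $1$ gives $\int_{E_k}u_k=-\int_Du_k\to A$. Since $|E_k|=A$, it follows that $\int_{E_k}|u_k-1|^2\to0$.

\step3 Extend $\phi\in\mathcal T$ to $D$ as an $H^1$ function and use it in \eqref{res}:
\[
\lambda\int_{E_k}\sigma_k\cdot\nabla\phi=\Lambda_k\int_{E_k}u_k\phi-\int_D(\nabla u_k\cdot\nabla\phi-\Lambda_ku_k\phi)
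=\lambda\Big(\int_{E_k}\phi-\pair g\phi\Big)+o(1).
\]
So Lemma \ref{l.gap} applies to $\operatorname{Re}\sigma_k$. It gives $\liminf J_k\ge J^*$, and it gives $\chi_{E_k}\wto\theta^*$ if $J_k\to J^*$. With Step 1, this proves the first two assertions.

For the last one, take shells $E^{(n)}$ with $J(E^{(n)})\to J^*$. Each contains a layer of positive thickness and has a resonance satisfying \eqref{rate}. Put $E_k=E^{(n(k))}$, with $n(k)\to\infty$ slowly enough.
\end{proof}

\begin{remark}
For a convex core other than a disk, Theorem \ref{t.bands} gives frequencies with no optimal shell, but it does not say whether fibers occur. The optimal density might instead be the characteristic function of an open set that is not a shell, for example one that pinches onto $\partial D$. We also make no claim at positive loss about walls that violate \eqref{wall}.
\end{remark}

\end{document}
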